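\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\med}[1]{\langle #1\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge\bf Iso-curvature from freeze-in\\[1ex] beyond linear order}\\[4ex]
{\large\bf Abstract}
\begin{quote}
At linear order, the iso-curvature perturbations of freeze-in Dark Matter vanish as $k^2$ on super-horizon scales.
We show that this suppression is lost at second order, and compute the term that survives at $k\to0$,
for any production rate, plasma equation of state and Dark Matter momentum distribution.
It is a weighted integral of the small-scale power.
For all infra-red dominated models with Maxwell-Boltzmann statistics in radiation domination,
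the weight lies between $0$ and $1.54$ and tends to $1/4$ for short waves.
After single-field inflation the result is a harmless white noise, which overtakes the linear term at small $k$.
If long modes modulate the small-scale power, freeze-in instead gives scale-invariant iso-curvature,
and the observational bounds become a condition on the primordial statistics.
\end{quote}
\end{center}

\tableofcontents

\section{Introduction}

In freeze-in~\cite{FI}, Dark Matter (DM) is slowly emitted by decays and scatterings in the Standard Model (SM) plasma,
and never approaches equilibrium. Its final number density, in units of the entropy density $s$, is
\beq\label{Y0}
Y_0=\int d\ln a\,\frac{\gamma(T)}{Hs},
\eeq
where $\gamma$ is the number of DM particles made per unit space-time volume.
This abundance remembers the expansion history, so inhomogeneities can make it depend on position.
Such a dependence is an iso-curvature perturbation $S$.
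If correlated with the curvature perturbation $\zeta$, it must be below about $3\%$ of $\zeta$ on the scales seen by Planck~\cite{Planck}.

\smallskip

A large effect was claimed in the first version of~\cite{BBB}.
Strumia~\cite{Strumia} and Racco and Riotto~\cite{RR} showed that, at first order, the sources of $S$ vanish
for comoving wave-number $k\to0$, and the published version of~\cite{BBB} agrees.
Holst, Hu and Jenks~\cite{HHJ} and Stebbins~\cite{Stebbins} then computed the leading remainder,
using separate universes and linear theory.
Spatial curvature changes the local expansion rate, giving $S\sim (k/aH)^2\zeta$ with $aH$ evaluated at freeze-in.

We ask whether this $k^2$ suppression persists beyond first order. It does not, because two short modes can beat into a long one.
We find that a region much larger than the horizon at freeze-in acquires
\beq\label{main}
S=\int\frac{dq}{q}\,\big[F(q)\,\cP_\zeta(q)+F_T(q)\,\cP_h(q)\big],
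\eeq
where $\cP_\zeta$ and $\cP_h$ are the dimensionless scalar and tensor spectra actually realised in that region.
There is no suppression by the size of the region.
The kernels are given in eq.s~\eqref{F}, \eqref{calF} and~\eqref{calFT}, and the model-independent bound on $F$ in eq.~\eqref{bound}.

\smallskip

Several related effects are known.
Mode coupling gives large-scale white noise to the local curvature term of the Friedmann equation~\cite{BIS},
although not an infra-red enhancement to $\zeta$~\cite{Hu,Ireland}.
Freeze-out and leptogenesis have been studied on top of a first-order sound wave~\cite{HJT,BJ},
leaving out the second-order change of the background, which here is as large as the effect itself.
The dissipation of short waves dilutes all relics~\cite{dilution}, and can give secondary iso-curvature~\cite{OY}.
Non-Gaussianity turns a sensitivity to small-scale power into large-scale iso-curvature, as is well known for black hole DM~\cite{PBH}.
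To our knowledge, the second-order response of freeze-in has not been computed before.

Section~\ref{intuitive} estimates the effect in two limits, and section~\ref{general} derives it in general relativity.
Section~\ref{data} compares it with data, and we conclude in section~\ref{concl}.

\section{Intuitive argument based on short waves}\label{intuitive}

Consider a huge region that contains short modes with wave-number $q$.
The two estimates in this section are not used in the derivation, and will serve as checks of it.

\smallskip

If $q\ll aH$ during freeze-in, the short modes are frozen in the spatial metric $a^2e^{2\zeta}d\vec x^{\,2}$.
Its curvature has a positive volume average, $2\med{(\nabla\zeta)^2}/a^2$.
The region therefore expands more slowly at a given temperature, and eq.~\eqref{Y0} gives more DM:
\beq\label{soft}
S\simeq \frac{q^2}{6a^2H^2}\med{\zeta^2}\qquad\hbox{for $q\ll aH$.}
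\eeq

If $q\gg aH$, the short modes are sound waves in a radiation fluid, with temperature $\bar T(1+\Theta)$ and velocity $v$.
Their averages are $\med{\Theta^2}=\med{v^2}/3=\med{\zeta^2}/2$.
We compare with a smooth plasma with temperature $\bar T$ and the same mean entropy density.
The condition $\med{(1+\Theta)^3(1+v^2/2)}=1$ implies $\med\Theta=-3\med{\Theta^2}/2$.
The mean energy density is then larger by the factor
\beq\label{Ewave}
\med{(1+\Theta)^4(1+4v^2/3)}=1+4\med{\Theta^2},
\eeq
so $H$ is larger by $1+2\med{\Theta^2}$.
Next, we replace $\gamma(\bar T)$ by $\gamma(\bar T(1+\Theta))$ in eq.~\eqref{Y0}.
Since $Hs\propto\bar T^5$, rescaling the integration variable gives the factor $\med{(1+\Theta)^5}=1+5\med{\Theta^2}/2$,
whatever the function $\gamma$. The two effects combine into
\beq\label{hard}
S\simeq\Big(\frac52-2\Big)\med{\Theta^2}=\frac14\med{\zeta^2}\qquad\hbox{for $q\gg aH$.}
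\eeq

Thus two distant regions end up with different DM abundances whenever they contain different amounts of small-scale power.
The effect is largest for modes that enter the horizon during freeze-in, where neither estimate applies.

\section{Iso-curvature perturbations at second order?}\label{general}

We make three assumptions about the freeze-in epoch.
\begin{enumerate}
\item The universe is filled by the SM plasma. This is a perfect fluid with negligible chemical potentials
and arbitrary pressure $\wp(\rho)$. We define $c_s^2=d\wp/d\rho$ and $\epsilon=3(\rho+\wp)/2\rho$.
\item Only growing adiabatic scalar modes and tensor modes are present, and they are perturbative.
For sub-horizon sound this means $q\,\cP_\zeta^{1/2}\ll aH$, so that shocks have not yet formed~\cite{PT}.
\item DM is too dilute to affect the plasma, the metric or its own production, and its number changes only through $\gamma(T)$.
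\end{enumerate}
The flow is irrotational, so the Euler equation allows us to write $Tu_\mu=-\partial_\mu\varphi$.
We use the surfaces of constant $\varphi$ as time slices, and label the flow lines by $\vec x$.
With $d\varphi=a\bar T\,d\eta$, where bars denote the unperturbed universe, the metric is
\beq\label{metric}
ds^2=-a^2\frac{\bar T^2}{T^2}\,d\eta^2+\ell^2\,\hat g_{ij}\,dx^idx^j,\qquad
\ell\equiv s^{-1/3}\equiv a\,e^{\psi}.
\eeq
Here $\ell$ is the local scale factor, and we normalise $a^3\bar s=1$.
The initial conditions at $\eta\to0$ are $\psi=0$ and $\hat g_{ij}=e^{2\zeta}(e^h)_{ij}$, with $h_{ij}$ transverse and traceless.
Entropy conservation makes $\sqrt{\hat g}=e^{3\zeta(\vec x)}$ time-independent: it is the entropy per unit coordinate volume.
A prime denotes $\partial/\partial\eta$, and $\cH=aH$.

\subsection{Dark Matter transport}\label{transport}

Integrating the Boltzmann equation over momenta gives $\nabla_\mu n^\mu=\gamma(T)$ for the DM number current.
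This holds for any momentum distribution and any number-conserving interactions, so DM need not be a fluid.
Integrating also over time, the DM number per unit coordinate volume after freeze-in is
\beq
{\cal N}=e^{3\zeta}\,Y(\vec x)-\partial_i\!\int d\eta\,\sqrt{-g}\,n^i,\qquad
Y(\vec x)\equiv\int d\tau\,\frac{\gamma}{s},
\eeq
where $\tau$ is the proper time along a flow line. All the motion of DM relative to the plasma is in the total divergence.
We define the DM excess $\Delta$ and the iso-curvature of a comoving region $V$ as
\beq\label{Sdef}
\Delta\equiv\frac{\cal N}{Y_0}-e^{3\zeta},\qquad
S\equiv\frac{\int_Vd^3x\,\Delta}{\int_Vd^3x\,e^{3\zeta}}=\frac{\hbox{DM number in }V}{Y_0\times\hbox{entropy in }V}-1 .
\eeq
At first order this is the usual $S=3(\zeta_{\rm DM}-\zeta_{\rm SM})$.
If the baryon asymmetry was generated earlier with uniform $n_B/s$, then $S$ is also the fluctuation in the ratio of DM to baryons.
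That ratio is not changed by later entropy production.

Omitting tensors for brevity, we expand
\beq
\Delta_{\vec k}=F_1(k)\,\zeta_{\vec k}+\int\!\frac{d^3q}{(2\pi)^3}\,F_2(\vec q,\vec k-\vec q)\,\zeta_{\vec q}\,\zeta_{\vec k-\vec q}+\cdots
\eeq
with $F_2$ symmetric. Our coordinates are built locally along each flow line.
By causality, $\Delta(\vec x)$ at the end of freeze-in then depends only on the initial data within the horizon around $\vec x$.
The kernels are Fourier transforms of distributions with bounded support, and so are smooth in the wave-vectors.
Symmetry and parity exclude a term linear in $\vec k$, leaving
\beq\label{smooth}
F_2\big(\vec q+\vec k/2,\,-\vec q+\vec k/2\big)=F(q)+{\cal O}(k^2).
\eeq
It is therefore enough to compute $\int d^3x\,\Delta$ in a periodic box.
The total divergence drops out of this integral, so \emph{$F(q)$ does not depend on how DM moves},
even when $1/q$ is shorter than the free-streaming length. This gives the form of eq.~\eqref{main}.

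\subsection{Local expansion rate}

The local expansion rate is $H_{\rm loc}=d\ln\ell/d\tau$.
Since $\rho$ is a function of $\ell$, the Hamiltonian constraint can be written exactly as
\beq\label{K}
H_{\rm loc}^2=H^2(\ell)-\frac{K}{\ell^2},\qquad
6K=\hat R-4\hat\nabla^2\psi-2(\hat\nabla\psi)^2-\ell^2\sigma_{ij}\sigma^{ij}.
\eeq
Here $H(\ell)$ is the unperturbed Hubble rate at scale factor $\ell$, and $\sigma_{ij}$ is the shear.
The first three terms in $6K$ are $\ell^2$ times the curvature of the slice, and hats refer to $\hat g_{ij}$.
The quantity $K/\ell^2$ is the `kurvature' of~\cite{Stebbins}.

Following~\cite{HHJ,Stebbins}, we use $\ell$ as the clock along each flow line. This needs $H_{\rm loc}>0$, which holds by assumption~2.
As $\gamma$ and $s$ depend only on $\ell$, we get
\beq\label{exact}
\frac{Y(\vec x)}{Y_0}=\int d\ln a\;W(a)\left[1-\frac{K|_{\ell=a}}{\cH^2(a)}\right]^{-1/2},\qquad
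W\equiv\frac{\gamma}{HsY_0}.
\eeq
No gradient expansion has been made.
All the particle physics is in the unperturbed production history $W$, which satisfies $\int W\,d\ln a=1$.

\subsection{First-order solution}

At first order we write $\hat g_{ij}=(1+2\chi)\delta_{ij}+2\partial_i\partial_jE+h_{ij}$.
The constant determinant imposes $\nabla^2E=3(\zeta-\chi)$.
The comoving curvature perturbation is $\cR=\chi+\psi$, and for a Fourier mode
\beq\label{K1}
K=\frac23q^2\cR=2\cH^2\kappa\,\cR,\qquad \kappa\equiv\frac{q^2}{3\cH^2}.
\eeq
From $d\ln T/d\ln s=c_s^2$, the lapse in eq.~\eqref{metric} is $a(1+3c_s^2\psi)$.
Hence $H_{\rm loc}=H(a)(1+\psi'/\cH-3c_s^2\psi)$, while $H(\ell)=H(a)(1-\epsilon\psi)$.
The momentum constraint in comoving gauge~\cite{KS} and eq.~\eqref{K} become
\beq\label{linear}
\frac{\cR'}{\cH}=3c_s^2\psi,\qquad
\frac{\psi'}{\cH}+(\epsilon-3c_s^2)\psi=-\kappa\cR .
\eeq
These are equivalent to the standard equation $(a^2\epsilon\,\cR'/c_s^2)'+a^2\epsilon\,q^2\cR=0$. Their difference gives
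\beq\label{chi}
\chi'/\cH=\epsilon\psi+\kappa\cR .
\eeq
Tensors obey $h_{ij}''+2\cH h_{ij}'+q^2h_{ij}=0$.

Inserting eq.~\eqref{K1} in eq.~\eqref{exact} recovers the result of~\cite{HHJ},
\beq\label{F1}
F_1(k)=\int d\ln a\;W\,\frac{k^2}{3\cH^2}+{\cal O}(k^4).
\eeq
Transport only enters at order $k^4$, because the first-order DM flux is a vector built locally from the initial curvature,
and so starts with $\partial_i\nabla^2\zeta$.

\subsection{Second-order response}

We need the average of eq.~\eqref{exact} with weight $\sqrt{\hat g}$, denoted by $\med{\cdots}$.
As in the averaging approach of~\cite{Buchert}, we apply it to the constraint.
The second-order Einstein equations need not be solved, as we see by considering the terms of eq.~\eqref{K} in turn.
\begin{itemize}
\item The term $\hat\nabla^2\psi$ averages to zero exactly. This removes the second-order part of $\psi$.
\item The integral $\int d^3x\sqrt{\hat g}\,\hat R$ is stationary around flat space, so it only needs the first-order metric.
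It is invariant under the spatial diffeomorphism that removes $E$, and equals $\int d^3x\,[2(\nabla\chi)^2-(\partial_lh_{ij})^2/4]$.
\item The shear term is already quadratic, $\ell^2\sigma_{ij}\sigma^{ij}=\hat g'_{ij}\hat g'_{ij}/4$.
A Fourier mode has $\hat g'_{ij}=2\chi'(\delta_{ij}-3q_iq_j/q^2)+h'_{ij}$, which gives $6\chi'^2+h'^2/4$.
\end{itemize}
Squares stand for squared moduli of Fourier modes, summed over tensor indices. Scalars and tensors do not mix.
Each mode thus contributes, at fixed $\eta$,
\beq\label{Kav}
\med K=\frac{q^2}{3}(\chi^2-\psi^2)-\chi'^2-\frac{q^2h^2+h'^2}{24}.
\eeq
Eq.~\eqref{exact} instead needs $K$ at the moment when $\ell=a(\eta)$, which is $\eta-\psi/\cH$.
By eq.s~\eqref{K1} and~\eqref{linear}, this shift adds
\beq
-\med{\psi K'}/\cH=-2c_s^2q^2\psi^2
\eeq
to eq.~\eqref{Kav}. Finally, the square root in eq.~\eqref{exact} expands as $1+K/2\cH^2+3K^2/8\cH^4$.
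Using $\chi^2-\psi^2=\cR^2-2\cR\psi$ and eq.~\eqref{chi}, the scalar terms add up to
\beq
\frac{\kappa}{2}(\cR^2-2\cR\psi)-\frac12(\epsilon\psi+\kappa\cR)^2-3c_s^2\kappa\psi^2+\frac32\kappa^2\cR^2 .
\eeq
From now on $\cR,\psi,h$ denote the real mode functions, normalised to $\cR=h=1$ at $\eta\to0$,
and $\cP_h$ is the spectrum of $h_{ij}h_{ij}$. We have obtained eq.~\eqref{main} with
\beq\label{F}
F(q)=\int d\ln a\;W\,\cF,\qquad F_T(q)=\int d\ln a\;W\,\cF_T,
\eeq
where
\beq\label{calF}
\boxed{\;\cF=\kappa^2\cR^2+\kappa\Big[\frac{\cR^2}{2}-(1+\epsilon)\cR\psi-3c_s^2\psi^2\Big]-\frac{\epsilon^2\psi^2}{2}\;}
\eeq
and
\beq\label{calFT}
\cF_T=-\frac{q^2h^2+h'^2}{48\cH^2}.
\eeq
These formul\ae{} hold for any production rate and any equation of state.
The integrals converge at late times because the DM mass cuts off $W$ exponentially.
Eq.~\eqref{calFT} shows that gravitational waves always lower the abundance.
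For super-horizon modes $\cF\to\kappa/2$, which is eq.~\eqref{soft}.

\subsection{Radiation domination}

For $c_s^2=1/3$, $\epsilon=2$ and $\cH=1/\eta$, eq.~\eqref{linear} is solved by
\beq
\cR=\frac{\sin x}{x},\qquad\psi=\cos x-\frac{\sin x}{x},\qquad x\equiv\frac{q\eta}{\sqrt3}=\sqrt\kappa,
\eeq
and eq.~\eqref{calF} becomes
\beq\label{rad}
\cF=\frac14-\frac{1-\cos2x}{x^2}-\Big(x^2+\frac94\Big)\cos2x-\Big(\frac x2-\frac2x\Big)\sin2x .
\eeq
At large $x$ it oscillates around $1/4$, in agreement with eq.~\eqref{hard}.
For tensors, $h=\sin(q\eta)/q\eta$ gives $F_T\to-1/48$ at large $q$.

\smallskip

Eq.~\eqref{Kav} can be checked at all $x$ against the full second-order solution for a radiation fluid found by Hu~\cite{Hu}.
His eq.~(55) gives the $k\to0$ kernel of $K/\ell^2H^2(a)$.
After dividing by 2, as he counts the two legs separately, it reads $-5\sin^2x-(2\psi+x\sin x)^2$.
To convert it to $\med K/\cH^2$ we multiply by $\ell^2/a^2$ and by the entropy weight in his coordinates, in total $1+2\psi+3\chi$.
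Acting on the first-order term $2x^2\cR$, this adds $6\sin^2x-2x^2\cR\psi$.
The sum is $\sin^2x-2x^2\cR\psi-(2\psi+x\sin x)^2$, which coincides with eq.~\eqref{Kav}.

\subsection{Model-independent bounds}\label{bounds}

The function $\cF$ is unbounded and takes both signs. Nevertheless, its average over a thermal production history is tightly constrained.

Consider any set of decays and scatterings, with Maxwell-Boltzmann statistics and vacuum matrix elements.
The product of the initial distributions is $e^{-E/T}$, where $E$ is the total energy.
The rest of the rate is a non-negative function of the invariant mass $M$.
Integrating over the total momentum at fixed $M$ gives, as in~\cite{GG},
\beq\label{spectral}
\gamma(T)=\int dM\,\varrho(M)\,T K_1(M/T),\qquad\varrho\ge0,
\eeq
where $K_1$ is the Bessel function. Decays of a particle with Bose-Einstein statistics also have this form.
We assume radiation domination with a constant number of degrees of freedom, so that $Hs\propto T^5$.
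We call freeze-in infra-red dominated if $\int dM\,\varrho/M^4$ converges, which is the condition for a finite $Y_0$. Then
\beq
W=\int d\mu(M)\,\frac{2}{3\pi}z^4K_1(z),\qquad z=\frac MT=k_M\eta,
\eeq
where $d\mu\propto\varrho\,dM/M^4$ is a probability measure and $k_M$ is the value of $aH$ at $T=M$.
So the kernel of any such model is an average of the kernel $f$ of a single decay:
\beq\label{mix}
F(q)=\int d\mu(M)\,f(b),\qquad b\equiv\frac{2q}{\sqrt3\,k_M}.
\eeq

To compute $f$ we set $2x=bz$ in eq.~\eqref{rad} and use
\beq
\frac2\pi\int_0^\infty dz\,zK_1(z)\cos bz=C(b)\equiv(1+b^2)^{-3/2}.
\eeq
Each term of eq.~\eqref{rad} gives a derivative $C_n=d^nC/db^n$, so that
\begin{align}
f(b)&=\frac14-\frac{4(1-C)}{3b^2}-\frac{4C_1}{3b}+\frac{3C_2}{4}-\frac{bC_3}{12}-\frac{b^2C_4}{12}\nonumber\\
&=\frac14-\frac{4}{3b^2}\left[1-\frac{1}{(1+b^2)^{3/2}}\right]+\frac{7+36b^2+296b^4-48b^6}{4(1+b^2)^{11/2}} .\label{f}
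\end{align}
This starts as $15b^2/8$, peaks at $f\simeq1.538$ for $q\simeq0.6\,k_M$, dips to about $0.01$ near $b=2$, and tends to $1/4$.

\smallskip

We now prove that $0<f<1.54$ for all $b>0$.
In terms of $c=(1+b^2)^{-1/2}\in(0,1)$, eq.~\eqref{f} reads $12(1+c)f=(1-c)P_1(c)$, with
\begin{align}
P_1={}&3+6c-10c^2-26c^3-42c^4-186c^5-330c^6\nonumber\\
&+990c^7+2310c^8+210c^9-1890c^{10}-945c^{11}.
\end{align}
The upper bound is equivalent to the positivity of $P_2\equiv18.48(1+c)-(1-c)P_1$.
We divide each polynomial by a square, $P_i=(c-c_i)^2A_i+r_i$, choosing $c_1=4/9$ and $c_2=0.8238$.
The remainders
\beq
r_1\simeq0.357+0.009\,(c-c_1),\qquad r_2\simeq0.046-0.065\,(c-c_2)
\eeq
are positive on $[0,1]$. The coefficients of the quotients, in increasing powers of $c$ and rounded to integers, are
\begin{align}
A_1:&\quad 13,\ 91,\ 289,\ 712,\ 1526,\ 2320,\ 1045,\ -2030,\ -2730,\ -945,\nonumber\\
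A_2:&\quad 23,\ 78,\ 179,\ 344,\ 595,\ 1149,\ 2126,\ 1523,\ -1381,\ -2502,\ -945.\nonumber
\end{align}
A polynomial whose coefficients are positive up to degree $m$ and negative beyond satisfies $A(c)\ge c^mA(1)$ on $[0,1]$.
Here $A_1(1)\simeq290$ and $A_2(1)\simeq1189$, with margins far above the rounding errors. Hence $P_1$ and $P_2$ are positive.

Eq.~\eqref{mix} and dominated convergence now give, for every model in this class,
\beq\label{bound}
\boxed{\;0<F(q)<1.54,\qquad\lim_{q\to\infty}F(q)=\frac14\;}
\eeq
Both bounds are sharp up to rounding: $F$ vanishes as $q\to0$, and a single decay reaches $1.538$.
So scalar perturbations always raise the freeze-in abundance, by at most $1.54$ times their variance.

\section{Are the iso-curvature bounds satisfied?}\label{data}

The spatial mean of eq.~\eqref{main} only shifts $Y_0$. What matters is how the small-scale power varies between distant regions.

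A long mode $\zeta_L$ that is constant over a region is removed by rescaling $\vec x\to e^{\zeta_L}\vec x$.
The ratio in eq.~\eqref{Sdef} does not depend on the coordinates.
So, to all orders, $\zeta_L$ can affect $S$ only by changing the statistics of the short modes in the rescaled coordinates.
The wave-number $q$ in eq.~\eqref{main} refers to these coordinates.

\subsection{Single-field inflation}

In single-field attractor inflation these statistics do not depend on $\zeta_L$, up to terms of order $k^2$~\cite{single}.
Thus $S$ has no scale-invariant part. The realised power still differs between regions by chance.
For nearly Gaussian short modes, Wick's theorem and eq.~\eqref{smooth} give the white noise
\beq\label{white}
\cP_S(k)=2k^3\int\frac{dq}{q^4}\,F^2(q)\,\cP_\zeta^2(q)\qquad\hbox{for $k\to0$,}
\eeq
on top of the Poisson noise of the DM particles.
For a flat spectrum the integral converges at both ends, so it is insensitive to the eventual damping of very short waves.

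For a single decay and constant $\cP_\zeta$, the second-order term and the linear term of eq.~\eqref{F1} are
\beq\label{compare}
\cP_S\simeq39\,\frac{k^3}{k_M^3}\,\cP_\zeta^2+25\,\frac{k^4}{k_M^4}\,\cP_\zeta .
\eeq
The first coefficient is $(16/3\sqrt3)\int_0^\infty db\,f^2/b^4$,
where we estimated the integral as $12.6$ with a nine-step trapezoidal sum in $\arctan b$.
The second-order term dominates for $k\lesssim1.5\,\cP_\zeta k_M$.
With $k_M\approx2\times10^7\,{\rm Mpc}^{-1}(M/{\rm GeV})$ and $\cP_\zeta\sim10^{-9}$,
this includes all the scales seen by Planck if $M\gtrsim100\,$GeV.
There, the linear result of~\cite{HHJ,Stebbins} is not the leading iso-curvature imprinted by freeze-in.

Applying the triangle inequality to eq.s~\eqref{mix} and~\eqref{white} shows that the first term of eq.~\eqref{compare}
bounds the white noise in all the models of section~\ref{bounds}.
It is to be evaluated with the maximum of $\cP_\zeta$ and with the lowest invariant mass $M$ that can produce DM.
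The factor $k^3/k_M^3$ makes it unobservably small on these scales. This extends the conclusion of~\cite{Strumia,RR} to second order.

\subsection{Modulated small-scale power}

Suppose instead that $\delta\cP_\zeta(q)/\cP_\zeta(q)=(12/5)f_{\rm NL}\zeta_L$ in the rescaled coordinates.
Here $f_{\rm NL}$ is the coupling between the long and the short modes, measured from its single-field value and taken to be constant.
The initial conditions are still purely adiabatic, yet eq.~\eqref{main} gives
\beq\label{NG}
S=\frac{12}{5}f_{\rm NL}\,\bar F\,\med{\zeta_s^2}\,\zeta_L .
\eeq
We denote by $\med{\zeta_s^2}$ the variance of the short modes, and by $\bar F$ the average of $F$ over their spectrum.
This perturbation has the same spectrum as $\zeta_L$ and is fully correlated with it.
By eq.~\eqref{bound}, $S/\zeta_L$ has the sign of $f_{\rm NL}$ and is at most $3.7\,|f_{\rm NL}|\med{\zeta_s^2}$ in size.

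\smallskip

To compare with data we must add the later dissipation of the short waves.
By eq.~\eqref{Ewave} they carry a fraction $2\med{\zeta_s^2}$ of the energy,
so their dissipation raises the entropy by the fraction $3\med{\zeta_s^2}/2$~\cite{dilution}.
We assume that this happens after freeze-in and before neutrino decoupling, with an unchanged number of degrees of freedom.
We also assume that $n_B/s$ was uniform beforehand.
Relative to radiation, DM and baryons then have iso-curvatures $S_c$ and $S_b$ given by eq.~\eqref{NG}
with $\bar F$ replaced by $\bar F-3/2$ and by $-3/2$, respectively.
Their difference is due only to freeze-in. At linear order the microwave background is sensitive to
\beq
S_c+\frac{\Omega_b}{\Omega_c}S_b=-\frac{12}{5}f_{\rm NL}\,(1.78-\bar F)\,\med{\zeta_s^2}\,\zeta_L,
\eeq
where we used $\Omega_b/\Omega_c=0.187$.
By eq.~\eqref{bound}, freeze-in can cancel up to $86\%$ of the effect of dissipation, but never all of it.

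For fully correlated and anti-correlated modes, Planck limits the iso-curvature fraction of the power to
$0.95\times10^{-3}$ and $1.07\times10^{-3}$ at $95\%$ C.L.~\cite{Planck}.
These correspond to amplitudes $0.031\,\zeta_L$ and $0.033\,\zeta_L$.
Under the above assumptions and at this order, every model of section~\ref{bounds} therefore
\beq\label{window}
\hbox{passes if }\ |f_{\rm NL}|\med{\zeta_s^2}<0.007,\qquad
\hbox{fails if }\ |f_{\rm NL}|\med{\zeta_s^2}>0.06 .
\eeq
In between, the outcome depends on the model through $\bar F$.
Spectra with $\med{\zeta_s^2}\sim10^{-2}$, as invoked to make primordial black holes, reach this range for $|f_{\rm NL}|\sim1$.

\section{Conclusions}\label{concl}

We computed the iso-curvature perturbation that freeze-in generates at second order in the limit of infinite wavelength.
Unlike the first-order one, it does not vanish.
It is fixed by the production history and by linear mode functions through eq.~\eqref{calF}, and is independent of DM free streaming.
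For infra-red dominated freeze-in with Maxwell-Boltzmann statistics in radiation domination, its kernel lies between $0$ and $1.54$.

\smallskip

After single-field inflation the effect is a tiny white noise, which is nevertheless larger than the linear term on the largest scales.
If the small-scale power is modulated, the effect is scale-invariant.
Adiabatic initial conditions alone then do not guarantee that freeze-in DM is adiabatic on large scales,
and eq.~\eqref{window} quantifies when the bounds are met.

\smallskip

We did not treat production during reheating, where the SM plasma is not the dominant fluid,
nor sound waves that are damped or form shocks while DM is being produced.
For general quantum statistics or thermal masses eq.~\eqref{F} still applies, but we have not proved eq.~\eqref{bound}.

\end{document}
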